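\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\FR}{\mathfrak{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hh}{\hat{\mathfrak{h}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\part*{The Quantum Algebra of Observables of the Closed Bosonic String in Any Dimension: A Lorentz Covariant Presentation to All Orders}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Abstract: The quantum algebra of string observables defined by Meusburger and Rehren was known to obey the correspondence principle only under a hypothesis on the generators of the classical algebra. We remove this hypothesis. A closed, manifestly Lorentz covariant formula assigns a quantum observable to every classical one, in every dimension and for every mass. It leads to a complete covariant presentation for the massive string. We also show that the commuting charges of Pohlmeyer and Rehren have commuting quantum counterparts.

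\section*{1. Introduction}

The invariant charges $\cZ^{(K)}_{\mu_1\dots\mu_N}$ of one chiral half of the closed Nambu-Goto string span a Poisson algebra $\fh$ \cite{PR86}. Here $N$ is the tensor rank, $K$ the order of homogeneity, and $\fh$ is graded by the degree $l=N-K-1$. For a massive string in 1+3 dimensions, Pohlmeyer \cite{KP99} quantizes $\fh$ in the rest frame. He starts from multiplets $\mathcal J_1,\mathcal S_1,\mathcal S_2,\mathcal T_2$ and commuting scalars $\mathcal B_0^{(l)}$, $l$ odd, and adds quantum corrections to their relations one degree at a time. This has been carried out up to degree five \cite{HN,HPTW}.

Handrich \cite{H} rewrote the outcome covariantly by means of a tetrad. Peter \cite{Peter} did so by means of the energy-momentum vector $P$, with the advantage that each relation is translated separately. Both methods take the rest frame relations as input. They do not produce relations of higher degree, nor show that consistent ones exist.

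For existence one relies on Meusburger and Rehren \cite{MR}. They define an algebra $\hh$ as the kernel of a derivation. Where it has been compared with \cite{KP99} it agrees, for particular values of the free parameters. Their proof that every classical invariant has a counterpart in $\hh$ assumes positive mass and the \emph{quadratic generation hypothesis}, namely that invariants with $K\le2$ generate $\fh$ as a Poisson algebra. Pohlmeyer later reported that the generators conjectured for this purpose, those listed above, no longer suffice in degree nine \cite{KP06}. Bahns and Meinecke \cite{BM} judged that it seems impossible to make the hypothesis unnecessary within this approach.

We prove that it is unnecessary, in every dimension $D\ge2$. Theorem 1 provides explicit operators which map arbitrary elements of the ambient algebra into $\hh$. Theorem 2 uses them to quantize every invariant, covariantly and polynomially in $P$. Theorem 3 presents $\hh$ by generators and relations in all degrees, and Theorem 4 treats the commuting charges.

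\section*{2. Covariance via a Derivation}

We recall the construction of \cite{MR}. Scalars are complex, indices are moved with the Minkowski metric $\eta$, and repeated indices are summed.

Let $L=\bigoplus_{N\ge1}L_N$ be the free Lie algebra on $T^0,\dots,T^{D-1}$, viewed inside the free associative algebra. Standard facts about $L$ can be found in \cite{Reu}. The monodromy variable $R_{\mu_1\dots\mu_N}$ is the linear function on $L$ which gives the coefficient of $T^{\mu_1}\cdots T^{\mu_N}$. These functions span $\FR_N=L_N^*$, their only linear relations are the vanishing of shuffle sums, and $R_\mu=P_\mu$. The logarithm of the monodromy is
\[
X=\sum_{N\ge1}X_N,\qquad X_N=R_{\mu_1\dots\mu_N}T^{\mu_1}\cdots T^{\mu_N}=\sum_aR^a\otimes x_a ,
\]
where $x_a$ and $R^a$ are dual bases of $L_N$ and $\FR_N$.

The space $\FR=\bigoplus_N\FR_N$ is a Lie algebra \cite{PR86}. The $P_\mu$ are central, and for $N,M\ge2$
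\[
\{R_{\mu_1\dots\mu_N},R_{\nu_1\dots\nu_M}\}=2\sum_{i,j}(-1)^{N-i+j}\eta_{\mu_i\nu_j}
R_{(\mu_1\dots\mu_{i-1}\#\mu_N\dots\mu_{i+1})(\nu_{j-1}\dots\nu_1\#\nu_{j+1}\dots\nu_M)},
\]
where $\#$ is the shuffle product. On the symmetric algebra $S=S(\FR)$ define derivations by $(\partial^\mu R)(x)=R([x,T^\mu])$, that is,
\[
\partial^\mu P_\nu=0,\qquad
\partial^\mu R_{\mu_1\dots\mu_N}=\delta^\mu_{\mu_N}R_{\mu_1\dots\mu_{N-1}}-\delta^\mu_{\mu_1}R_{\mu_2\dots\mu_N}.
\]
Their common kernel is $\fh$. It is spanned by $1$ and the $\cZ^{(K)}_{\mu_1\dots\mu_N}=\frac1{K!}\,\mathfrak z_N(X^K)_{\mu_1\dots\mu_N}$, where $\mathfrak z_N$ sums over the cyclic permutations of the indices. A monomial with $K$ factors and total rank $N$ is said to have order $K$ and \emph{weight} $N-K=l+1$.

Put $h=2i\hbar\neq0$, and let $U$ be the enveloping algebra of $\FR$ with $[R,R']=\frac h2\{R,R'\}$. It is filtered by weight, with associated graded algebra $S$. The \emph{leading part} of an element of $U$ is its part of highest weight, regarded as an element of $S$. We write $\sym:S\to U$ for total symmetrization.

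Adjoin to $U$ mutually commuting elements $e_\mu$ which commute with $\FR_N$ for $N\ne2$ and satisfy
\[
[R_{\alpha\beta},e_\mu]=h(\eta_{\alpha\mu}e_\beta-\eta_{\beta\mu}e_\alpha).
\]
Proposition 1 of \cite{MR} states that these brackets define a Lie algebra, and that
\[
\delta R=-\tfrac12\big(e_\mu\,(\partial^\mu R)+(\partial^\mu R)\,e_\mu\big),\qquad R\in\FR,
\]
extends to a derivation from $U$ into its enveloping algebra. The quantum algebra of observables is $\hh=\ker\delta\subset U$.

The leading part of a quantum invariant is a classical invariant. The \emph{correspondence principle} is the converse: every classical invariant of definite weight is such a leading part. In \cite{MR} the quadratic generators are lifted directly, and the hypothesis is needed to reach all other invariants by products and commutators.

A second route was opened by Bordemann, Enriquez and Hofer \cite{BEH}, who obtain $\fh$ from a quasi-Lie bialgebra structure on $L$. Combined with the quantization theorem of \cite{EH}, it shows that \emph{some} formal deformation of $\fh$ exists. That deformation is built from a Drinfeld associator, and it is explicit in \cite{BEH} only for metrics of rank at most two or modulo $\hbar^3$. To our knowledge it has not been related to $\hh$, so it leaves the correspondence principle for $\hh$ open.

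\section*{3. Covariance via a Quantum Loop Integral}

By the Poincar\'e-Birkhoff-Witt theorem, $\delta A=-e_\mu\nabla^\mu A$ defines unique linear operators $\nabla^\mu$ on $U$, with $\nabla^\mu1=0$. We identify $R\in\FR$ with left multiplication by $R$. Moving all $e_\mu$ to the left in $\delta(RA)=(\delta R)A+R\,\delta A$ gives
\begin{align}
[\nabla^\mu,R]&=\partial^\mu R\qquad(R\in\FR_N,\ N\ne2,3),\label{c1}\\
[\nabla^\mu,R_{\alpha\beta}]&=\partial^\mu R_{\alpha\beta}+h(\delta^\mu_\beta\nabla_\alpha-\delta^\mu_\alpha\nabla_\beta),\label{c2}\\
[\nabla^\mu,R_{\alpha\beta\gamma}]&=\partial^\mu R_{\alpha\beta\gamma}+\tfrac h2(2\eta_{\alpha\gamma}\delta^\mu_\beta-\eta_{\beta\gamma}\delta^\mu_\alpha-\eta_{\alpha\beta}\delta^\mu_\gamma).\label{c3}
\end{align}
The constant in (\ref{c3}) equals $-\frac h2R_{\alpha\beta\gamma}(Y^\mu)$, where $Y^\mu=[T_\kappa,[T^\kappa,T^\mu]]$. These rules show that $\nabla^\mu$ lowers the weight by at least one, induces $\partial^\mu$ on $S$, and does not raise the order.

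We define the \emph{quantum loop integral} as the vector operator
\begin{equation}\label{I}
\cI_\nu=P_\nu+\frac h2\nabla_\nu+\sum_{n\ge1}R_{\mu_1\dots\mu_n\nu}\nabla^{\mu_1}\cdots\nabla^{\mu_n}.
\end{equation}
On each element of $U$ the sum is finite. The name refers to the classical operation $A\mapsto\oint u_\nu A\,d\sigma$, with $u_\nu$ the chiral current of the string. That operation produces invariants, annihilates total derivatives, and multiplies an invariant by $P_\nu$. All three properties survive quantization.

\medskip\noindent\textbf{Theorem 1:} \emph{On $U$ one has}
\[
\nabla^\mu\,\cI_\nu=0\quad\text{\emph{for all} }\mu,\nu,\qquad\qquad\cI_\nu\nabla^\nu=0 .
\]
\emph{Thus $\cI_\nu A\in\hh$ for every $A\in U$. If $A\in\hh$, then $\cI_\nu A=P_\nu A$.}

\medskip\noindent\emph{Proof.} The last statement is clear from (\ref{I}). Put
\[
\cC=\cI_\nu\nabla^\nu=\frac h2\nabla_\kappa\nabla^\kappa+\sum_{n\ge1}R_{\mu_1\dots\mu_n}\nabla^{\mu_1}\cdots\nabla^{\mu_n}.
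\]
We reduce the theorem to $\cC=0$ and then recognize $\cC$ as a Casimir operator.

\medskip\emph{Step 1: Reduction.} In $\nabla^\mu\cI_\nu$, commute $\nabla^\mu$ past the factors $R$. Leaving aside the terms with an explicit $h$, one obtains
\[
\sum_{n\ge0}R_{\mu_1\dots\mu_n\nu}\nabla^\mu\nabla^{\mu_1}\cdots\nabla^{\mu_n}
+\sum_{n\ge1}\big(\delta^\mu_\nu R_{\mu_1\dots\mu_n}-\delta^\mu_{\mu_1}R_{\mu_2\dots\mu_n\nu}\big)\nabla^{\mu_1}\cdots\nabla^{\mu_n}.
\]
Here everything cancels except the terms with $\delta^\mu_\nu$. The terms with an explicit $h$ come from (\ref{I}), (\ref{c2}) and (\ref{c3}), and are, in this order,
\[
\tfrac h2\nabla^\mu\nabla_\nu+h(\delta^\mu_\nu\nabla_\kappa\nabla^\kappa-\nabla_\nu\nabla^\mu)
+\tfrac h2(2\nabla_\nu\nabla^\mu-\nabla^\mu\nabla_\nu-\delta^\mu_\nu\nabla_\kappa\nabla^\kappa)
=\tfrac h2\delta^\mu_\nu\nabla_\kappa\nabla^\kappa .
\]
Hence $\nabla^\mu\cI_\nu=\delta^\mu_\nu\,\cC$. Multiplying by $\nabla^\nu$ from the right shows in addition that $\cC$ commutes with $\nabla^\mu$.

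\medskip\emph{Step 2: A graded Lie algebra of operators.} Put $E^\mu=\nabla^\mu+P^\mu/h$. Then (\ref{c2}) becomes
\begin{equation}\label{c2E}
[E^\mu,R]=h\,R([T^\nu,T^\mu])\,E_\nu\qquad(R\in\FR_2).
\end{equation}
Let $x\mapsto E_x$ be the Lie homomorphism on $L$ with $T^\mu\mapsto E^\mu$. For $x\in L_n$ with $n\ge2$, the operator $E_x$ is a Lie polynomial in the $\nabla^\mu$ alone and lowers the weight by at least $n$. Define
\[
\fk_{-n}=\{E_x:x\in L_n\}\quad(n\ge1),\qquad\fk_j=\FR_{j+2}\quad(j\ge0),\qquad\hat\fk=\mathbb C+\sum_{j\in\mathbb Z}\fk_j .
\]
By (\ref{c1}), (\ref{c3}) and (\ref{c2E}), $\ad E^\mu$ maps $\fk_j$ into $\fk_{j-1}$, up to a constant when $j=1$. It follows that $[\fk_i,\fk_j]\subset\fk_{i+j}$, up to a constant when $i+j=0$. So $\hat\fk$ is a Lie algebra.

The sum is direct and $x\mapsto E_x$ is injective. To see this, suppose that $c+R+v_\mu E^\mu+E_x=0$ with $R\in\FR_{\ge2}$ and $x\in L_{\ge2}$. Applying this to $1$ gives $c=0$, $R=0$ and $v=0$. Applying $E_x$ to $R'\in\FR_M$ with $M$ large gives the function $y\mapsto R'([y,x])$. Thus $x$ commutes with all $y\in L$ of large degree. Linearly independent elements of a free Lie algebra never commute, so $x=0$.

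We shall use the following property.

\smallskip
$(*)$ \emph{If $u\in\hat\fk$ and all $[E^\mu,u]$ are constants, then $u$ is a constant.}
\smallskip

\noindent It suffices to show that such a $u\in\fk_j$ vanishes. For $j<0$ this holds because $L$ has no centre. For $j\ge0$ the assumption says that the function $u$ vanishes on all $[L_{j+1},T^\mu]$, and these span $L_{j+2}$.

\medskip\emph{Step 3: An invariant form.} On $\fk=\hat\fk/\mathbb C$ define a symmetric bilinear form which pairs $\fk_i$ only with $\fk_{-2-i}$, by
\[
\langle E^\mu,E^\nu\rangle=\eta^{\mu\nu}/h,\qquad\langle R,E_x\rangle=R(x)\quad(R\in\FR_n,\ x\in L_n,\ n\ge2).
\]
It is nondegenerate. We claim that
\[
\beta_y(a,b):=\langle[y,a],b\rangle+\langle a,[y,b]\rangle=0\qquad\text{for all }y,a,b\in\fk .
\]
Note that $\beta_y$ is symmetric. For $y=E^\mu$ only $a=R\in\FR_{n+1}$ and $b=E_x$ with $x\in L_n$, $n\ge1$, need to be considered. The second term is then $R([T^\mu,x])$. The first is $R([x,T^\mu])$, by the definition of $\partial^\mu$ if $n\ge2$ and by (\ref{c2E}) if $n=1$. So the claim holds for $E^\mu$, and hence for all $y$ of negative degree.

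Now let $y\in\fk_s$ with $s\ge0$, and use induction on $s$. If $a$ and $b$ both have negative degree, invariance under $a$ and $b$ gives
\[
\beta_y(a,b)=\langle y,[a,b]\rangle+\langle y,[b,a]\rangle=0 .
\]
Otherwise we may take $a\in\fk_i$ with $i\ge0$ and $b\in\fk_{-2-s-i}$. Then $b$ is a sum of elements $[E^\mu,b']$. By the Jacobi identity and invariance under $E^\mu$,
\[
\beta_y(a,[E^\mu,b'])+\beta_y([E^\mu,a],b')=\beta_{[y,E^\mu]}(a,b')=0 .
\]
This lowers $i$ by one. After $i+1$ such steps the arguments have degrees $-1$ and $-1-s$, which is the case already settled.

\medskip\emph{Step 4: The Casimir operator.} For $j\in\mathbb Z$ put $\Omega_j=\sum uu'$, where $u$ and $u'$ run through dual bases of $\fk_j$ and $\fk_{-2-j}$. Then $\Omega_{-1}=hE_\mu E^\mu$, and for $j\ge0$ the operator $\Omega_j$ is the term $n=j+2$ of $\cC$. Therefore
\[
\cC+\frac{P^2}{2h}=\frac12\Omega_{-1}+\sum_{j\ge0}\Omega_j .
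\]
Fix $y\in\fk_s$ with $s\ge0$. Write $[y,u]'$ for the commutator without its constant part, and $\equiv$ for equality modulo $\hat\fk$. With the bases used for $\Omega_j$, put
\[
\Gamma_j=\sum u\,[y,u']',\qquad\tilde\Gamma_j=\sum[y,u]'\,u' .
\]
Step 3 gives $\tilde\Gamma_j=-\Gamma_{j+s}$. Exchanging the two factors gives $\Gamma_j\equiv\tilde\Gamma_{-2-j}$. Hence
\begin{equation}\label{refl}
\Gamma_j\equiv-\Gamma_{s-2-j}.
\end{equation}
Moreover $[y,\Omega_j]\equiv\Gamma_j-\Gamma_{j+s}$, with equality unless $j=-s$ or $j=s-2$. On any given element of $U$, the operator $\Gamma_j$ vanishes for large $j$, so the sum over $j$ telescopes. For $s=0$ we get $[y,\cC]\equiv0$ at once. For $s\ge1$ we get
\[
[y,\cC]\equiv\tfrac12(\Gamma_{-1}+\Gamma_{s-1})+\sum_{j=0}^{s-2}\Gamma_j\equiv0
\]
by (\ref{refl}). In both cases $[y,\cC]\in\hat\fk$.

We show by induction on $s$ that $[y,\cC]=0$. Step 1 covers $s=-1$. For $s\ge0$ we have $[E^\mu,[y,\cC]]=[[E^\mu,y],\cC]=0$, so $[y,\cC]$ is a constant $c$ by $(*)$. Applying it to $1$ gives $c=-\cC y$. Let $\epsilon:U\to\mathbb C$ be the homomorphism which annihilates $\FR$. Then
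\[
c=-\epsilon(\cC y)=-\tfrac h2\,\epsilon(\nabla_\mu\nabla^\mu y).
\]
By (\ref{c1})--(\ref{c3}) this vanishes unless $y\in\FR_4$, where it equals $\frac{h^2}4\,y([Y_\mu,T^\mu])$. With $Q=T_\kappa T^\kappa$, both $Y_\mu T^\mu$ and $T^\mu Y_\mu$ are equal to $Q^2-2T_\kappa T_\mu T^\kappa T^\mu+T_\mu QT^\mu$. So $c=0$ in this case too.

Thus $\cC$ commutes with all left multiplications. Since $\cC1=0$, it vanishes.\eop

The telescoping in Step 4 follows the usual treatment of Casimir and Sugawara operators \cite{Kac}. In the language of \cite{Kos}, $\hh$ is the space of Whittaker vectors in the $\hat\fk$-module $U$.

\medskip\noindent\textbf{Theorem 2:} \emph{Define a linear map $q$ on $\fh$ by $q(1)=1$ and}
\begin{equation}\label{q}
q(Z)=\frac1N\,\cI_\nu\sym\frac{\partial Z}{\partial P_\nu}\qquad\text{\emph{for $Z$ of rank $N\ge1$.}}
\end{equation}
\emph{Then $q$ is a Lorentz equivariant bijection from $\fh$ onto $\hh$. If $Z$ has definite weight, the leading part of $q(Z)$ is $Z$. In particular, the correspondence principle holds.}

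\medskip\noindent\emph{Proof.} Equivariance is manifest, and $q(Z)\in\hh$ by Theorem 1. The operator $\cI_\nu$ preserves the weight filtration and induces
\[
I_\nu=\sum_{n\ge0}R_{\mu_1\dots\mu_n\nu}\,\partial^{\mu_1}\cdots\partial^{\mu_n}
\]
on $S$. For $x\in L$ let $d_x$ be the derivation of $S$ with $d_xR=R(x)$, so that $d_{T^\nu}=\partial/\partial P_\nu$. On generators one checks that $[\partial^\mu,d_x]=d_{[T^\mu,x]}$. Since $\partial^\mu Z=0$, this gives
\[
\partial^{\mu_1}\cdots\partial^{\mu_n}d_{T^\nu}Z=d_{[T^{\mu_1},\dots[T^{\mu_n},T^\nu]\dots]}Z .
\]
By the Dynkin-Specht-Wever theorem, $R_{\mu_1\dots\mu_n\nu}[T^{\mu_1},\dots[T^{\mu_n},T^\nu]\dots]=(n+1)X_{n+1}$. Summing over a homogeneous basis $R^a$ of $\FR$ and using Euler's identity, we find
\[
I_\nu\frac{\partial Z}{\partial P_\nu}=\sum_a\operatorname{rank}(R^a)\,R^a\frac{\partial Z}{\partial R^a}=NZ .
\]
So $q(Z)$ has leading part $Z$, and $q$ is injective. If $A\in\hh$ has leading part $Z$, then $Z\in\fh$, and $A-q(Z)\in\hh$ has lower weight. Surjectivity follows by induction.\eop

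For the usual charges, (\ref{q}) reads
\begin{equation}\label{Zhat}
\hat\cZ^{(K)}_{\mu_1\dots\mu_N}=\frac1{N\,(K-1)!}\;\mathfrak z_N\Big(\cI_{\mu_1}\sym\,(X^{K-1})_{\mu_2\dots\mu_N}\Big).
\end{equation}
No frame has been chosen, and there is no division by the mass.

To obtain a presentation we restrict the momentum. Let $\cO$ be one of the following quotients of $\mathbb C[P]$. Each contains a vector $\xi$ with $\xi^\nu P_\nu=1$.
\begin{itemize}
\item[(a)] The mass shell: $\cO=\mathbb C[P]/(P^2-m^2)$ with $m\ne0$, and $\xi=P/m^2$.
\item[(b)] A fixed momentum $P\ne0$, which may be lightlike: $\cO=\mathbb C$, with any such $\xi$.
\end{itemize}
The operators $\partial^\mu$, $\nabla^\mu$ and $\cI_\nu$ commute with $P$, so they act on the corresponding quotients $S_\cO$ and $U_\cO$. Let $\fh_\cO$ and $\hh_\cO$ be the common kernels of the $\partial^\mu$ and of the $\nabla^\mu$ there. By Theorem 1, $\xi^\nu\cI_\nu$ projects $U_\cO$ onto $\hh_\cO$. For $Z\in\fh_\cO$ of definite weight, the element
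\begin{equation}\label{hat}
\hat Z=\xi^\nu\cI_\nu\sym Z
\end{equation}
has leading part $\xi^\nu I_\nu Z=Z$. So the correspondence principle holds over $\cO$ as well.

The appendix constructs classical invariants $W_I$, $I=\mu_1\dots\mu_N$, of weight $N-1$, one tensor for each rank $N\ge2$. Their components obey two kinds of linear relations: shuffle sums vanish, and $\Theta W=W$ for an explicit projector $\Theta$. Subject to these, they generate $\fh_\cO$ freely as a commutative algebra. Moreover, every invariant is left unchanged by the substitution $R_I\mapsto W_I$.

Define $\hat W_I$ by (\ref{hat}). Let $\omega:\fh_\cO\to\hh_\cO$ replace a polynomial in the $W_I$ by the totally symmetrized polynomial in the $\hat W_I$. Let $r:U_\cO\to\fh_\cO$ be $\sym^{-1}$ followed by the substitution $R_I\mapsto W_I$.

\medskip\noindent\textbf{Theorem 3:} \emph{The map $\omega$ is bijective. The $\cO$-algebra $\hh_\cO$ is presented by the generators $\hat W_I$, the linear relations just described, and the relations}
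\begin{equation}\label{rel}
[\hat W_I,\hat W_J]=\omega(F_{IJ}),\qquad F_{IJ}=\sum_{k\ge0}(1-r\omega)^k\,r\big([\hat W_I,\hat W_J]\big).
\end{equation}
\emph{The commutator in $F_{IJ}$ is evaluated in $U_\cO$, and the sum is finite. In case (a) all generators and relations are Lorentz tensors.}

\medskip\noindent\emph{Proof.} The leading part of $\omega(Z)$ is $Z$, so $\omega$ is bijective by the induction used for $q$. The substitution fixes $Z$ and preserves weights, so $1-r\omega$ lowers the weight. Hence $\sum_k(1-r\omega)^k$ terminates on each element and inverts $r\omega$. This gives $F_{IJ}=\omega^{-1}([\hat W_I,\hat W_J])$, which is (\ref{rel}).

Let $\mathcal A$ be the algebra defined by the presentation. The weight of $F_{IJ}$ is smaller than the sum of the weights of $W_I$ and $W_J$. In $\mathcal A$, therefore, each monomial differs from its symmetrization by terms of lower weight, and the symmetrized polynomials span $\mathcal A$. Thus $\omega$ factors as $\fh_\cO\to\mathcal A\to\hh_\cO$ with the first map onto. Since $\omega$ is bijective, so are both maps. In case (a) every map involved is Lorentz equivariant.\eop

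For $D=4$ in the rest frame, $W_{\mu\nu}$ has spin and parity $1^+$, and $W_{\mu\nu\rho}$ decomposes as $0^+\oplus2^+\oplus1^-\oplus2^-$. Up to normalization and terms quadratic in $\mathcal J_1$, these are the generators $\mathcal J_1$ and $\mathcal B_0^{(1)},\mathcal T_2,\mathcal S_1,\mathcal S_2$ whose covariant form is given in \cite{Peter}.

The presentations of \cite{KP99,Peter} use fewer generators and list only the generating relations. Every classical presentation of this kind can now be quantized, whatever its generators turn out to be.

\medskip\noindent\textbf{Corollary:} \emph{In case (b), let the Poisson algebra $\fh_\cO$ be presented by homogeneous generators $g_i$ of degree $l_i\ge0$ and homogeneous relations $\rho_j$. Then the associative algebra $\hh_\cO$ is presented by the $\hat g_i$ and one relation $\hat\rho_j$ for each $\rho_j$. It arises from $\rho_j$ by replacing Poisson brackets by $\frac2h[\ ,\ ]$, symmetrizing products, and adding terms of lower degree.}

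\medskip\noindent\emph{Proof.} Let $\mathfrak f$ be the free Lie algebra on the $g_i$, and give an iterated bracket the weight $1+\sum l_i$. The free associative algebra $U(\mathfrak f)$, with $[a,b]=\frac h2\{a,b\}$, is then filtered. Its associated graded algebra is the free Poisson algebra $S(\mathfrak f)$. The homomorphism $\varphi:U(\mathfrak f)\to\hh_\cO$, $g_i\mapsto\hat g_i$, induces the given surjection $S(\mathfrak f)\to\fh_\cO$. Hence $\varphi$ is onto in each step of the filtration.

The element $\varphi(\sym\rho_j)$ has lower weight than $\rho_j$, so it equals $\varphi(c_j)$ for some $c_j$ of lower weight. Put $\hat\rho_j=\sym\rho_j-c_j$. The leading parts of the ideal generated by the $\hat\rho_j$ span a Poisson ideal which contains all $\rho_j$. It therefore contains the leading part of every element of $\ker\varphi$. By induction on the weight, the $\hat\rho_j$ generate $\ker\varphi$.\eop

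If the generators and relations form multiplets in the rest frame, averaging over $O(D-1)$ puts the $c_j$ into the same multiplets. For $D=4$ the translation rule of \cite{Peter} then applies to each $\hat\rho_j$.

We turn to the commuting charges. Let $\gamma^\mu$ be the generators of the Clifford algebra. They generate the Lie algebra $\fs=\fs_0\oplus\fs_1\cong\mathfrak{so}(D+1,\mathbb C)$, where $\fs_1$ is their span and $\fs_0=[\fs_1,\fs_1]$. Write $x(\gamma)$ for the value of $x\in L$ at $T^\mu=\gamma^\mu$. A homogeneous invariant polynomial $f$ on $\fs$ defines invariants $f_N$ by
\[
f\big(X(\lambda\gamma)\big)=\sum_N\lambda^Nf_N .
\]
The traces of powers of $X(\lambda\gamma)$ are of this form. Together with a Cartan subalgebra in degree zero, they generate the maximal abelian subalgebra of \cite{PR88}, which contains the $\mathcal B_0^{(l)}$. In \cite{MR} its commutativity after quantization is reported as far as it could be checked by calculation.

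\medskip\noindent\textbf{Theorem 4:} \emph{There are $\hat f_N\in\hh$ with leading parts $f_N$ which commute with one another, for all $f$ and $N$, and with all quantum invariants of degree zero.}

\medskip\noindent\emph{Proof.} Let $\mathrm{Kil}$ be the Killing form of $\fs$. The twisted affine algebra at the critical level is spanned by $1$ and the modes $a_k$, with $k\in\frac12\mathbb Z$ and $a\in\fs_{2k\bmod2}$, and has the brackets
\begin{equation}\label{aff}
[a_k,b_n]=[a,b]_{k+n}-\tfrac k2\,\mathrm{Kil}(a,b)\,\delta_{k+n,0}.
\end{equation}
We first find this algebra inside $\hat\fk$. Let $(\ ,\ )$ be the multiple of $\mathrm{Kil}$ with $(\gamma^\mu,\gamma^\nu)=\eta^{\mu\nu}/h$. Put $\iota(\gamma^\mu_{1/2})=E^\mu$, and for $k\le0$ define $\iota(a_k)\in\FR_{2-2k}$ by $\iota(a_k)(x)=(a,x(\gamma))$. The map $\iota$ is injective, because the $x(\gamma)$ with $x\in L_N$ span $\fs_{N\bmod2}$. From (\ref{c1}), (\ref{c3}), (\ref{c2E}) and the invariance of $(\ ,\ )$ we obtain, for $k\le0$,
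\begin{equation}\label{level}
[E^\mu,\iota(a_k)]=\iota\big([\gamma^\mu,a]_{k+1/2}\big)-\tfrac14\,\mathrm{Kil}(\gamma^\mu,a)\,\delta_{k,-1/2}.
\end{equation}
Indeed, the constant in (\ref{c3}) is $-\frac h2(a,[\gamma_\kappa,[\gamma^\kappa,\gamma^\mu]])$, and for $a,b\in\fs_1$
\[
\mathrm{Kil}(a,b)=2\operatorname{tr}_{\fs_1}(\ad a\,\ad b)=2h\,\big(a,[\gamma_\kappa,[\gamma^\kappa,b]]\big).
\]
The constant in (\ref{level}) is exactly the one prescribed by (\ref{aff}). Next, $[\iota(a_k),\iota(b_n)]=\iota([a,b]_{k+n})$ for $k,n\le0$. This follows by induction on $-k-n$: by (\ref{level}) and the Jacobi identity, the difference of the two sides has constant commutators with the $E^\mu$, so it vanishes by $(*)$.

Let $M\subset U$ be the subalgebra generated by the $P_\mu$ and the $\iota(a_k)$, $k\le0$. By the Poincar\'e-Birkhoff-Witt theorem it can be identified with the module for (\ref{aff}) induced from $\mathbb C[P]$, where $\gamma^\mu_{1/2}$ acts on $\mathbb C[P]$ as $P^\mu/h$ and the higher modes act as zero. The modes with $k\le0$ act on $M$ by left multiplication. By (\ref{level}), $\gamma^\mu_{1/2}$ acts as $E^\mu$. The higher modes are commutators of these, so they act as Lie polynomials in the $\nabla^\mu$. In particular, each vector of $M$ is annihilated by all sufficiently high modes.

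We now use two known results on the vacuum vertex algebra $\mathbb V$ of $\fs$ at the critical level $-\frac12\mathrm{Kil}$.
\begin{itemize}
\item[(i)] For every invariant polynomial $f$, homogeneous of degree $K$, there is a vector $v_f\in\mathbb V$ of conformal weight $K$ which is annihilated by all nonnegative modes. It is $f$ evaluated on the modes $a_{-1}$ and applied to the vacuum, plus products of fewer than $K$ modes \cite{FF}.
\item[(ii)] A module for (\ref{aff}) in which each vector is annihilated by all sufficiently high modes is a twisted $\mathbb V$-module \cite{Li}. Its fields $v(z)$ satisfy $[a_k,v(z)]=\sum_{n\ge0}\binom knz^{k-n}(a_nv)(z)$. The field of a product of negative modes is the normally ordered product of the corresponding currents $a(z)=\sum_ka_kz^{-k-1}$ or their derivatives, plus fields of shorter products times powers of $z$.
\end{itemize}
Let $\Lambda$ be a coefficient of $v_f(z)$ acting on $M$. By (i) and (ii) it commutes with all modes. It also commutes with all module endomorphisms of $M$, among them the $P_\mu$. Hence $\nabla^\mu\Lambda1=0$, so $\Lambda1\in M\cap\hh$, and $\Lambda B=B\cdot(\Lambda1)$ for all $B\in M$. If $B\in M\cap\hh$, then $\delta(AB)=(\delta A)B$, so right multiplication by $B$ is a module endomorphism. This gives $\Lambda B=(\Lambda1)\cdot B$. Therefore $\Lambda1$ is central in $M\cap\hh$. That algebra contains the invariants of degree zero, because $\FR_2\subset M$.

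It remains to identify the leading parts. Since $\nabla^\mu$ does not raise the order, the terms of order $K$ in $v_f(z)1$ are obtained by replacing each current by the commuting series
\[
\sum_{k\le1/2}\big(a,X_{2-2k}(\gamma)\big)z^{-k-1}=z^{-2}\big(a,X(z^{1/2}\gamma)\big).
\]
They add up to $z^{-2K}\sum_Nz^{N/2}f_N$, and all other terms have lower order. Let $\hat f_N$ be the coefficient of $z^{N/2-2K}$ in $v_f(z)1$. The algebra $U$ is graded by rank minus twice the order, and $a_k$ has degree $-2k$ for this grading. So $\hat f_N$ is homogeneous, and its terms of lower order also have lower weight.\eop

The use of the centre at the critical level to produce commuting operators goes back to \cite{FFR}. It applies here because the symmetric ordering in $\delta$ yields precisely the critical level.

As an example we evaluate (\ref{Zhat}) for $K=2$, $N=4$. This is the tensor from which the covariant generators of degree one in \cite{H,Peter} are built. With $R^\pm_{\alpha\beta}=R_{\alpha\beta}\pm\frac h2\eta_{\alpha\beta}$, rule (\ref{c3}) reads
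\[
\nabla^\mu R_{\alpha\beta\gamma}=\delta^\mu_\gamma R^-_{\alpha\beta}-\delta^\mu_\alpha R^+_{\beta\gamma}+h\,\eta_{\alpha\gamma}\delta^\mu_\beta .
\]
The sum in (\ref{I}) stops at $n=2$. Using the shuffle relations, one finds
\begin{align*}
\cI_\nu R_{\alpha\beta\gamma}&=\mathfrak z_4(P_\nu R_{\alpha\beta\gamma})+R^+_{\gamma\nu}R^-_{\alpha\beta}-R^+_{\alpha\nu}R^+_{\beta\gamma}+h\,\eta_{\alpha\gamma}R^+_{\beta\nu}\\
&=\sym\cZ^{(2)}_{\nu\alpha\beta\gamma}+\frac{h^2}4\big(2\eta_{\alpha\gamma}\eta_{\beta\nu}-\eta_{\alpha\beta}\eta_{\gamma\nu}-\eta_{\beta\gamma}\eta_{\nu\alpha}\big).
\end{align*}
In the second line the terms linear in $h$ have cancelled against the commutators which arise on symmetrizing the two products. The result is cyclically symmetric, so it equals $\hat\cZ^{(2)}_{\nu\alpha\beta\gamma}$.

\section*{4. Conclusions}

The covariant forms of \cite{H,Peter} apply to relations which have first been computed in the rest frame of a massive string in 1+3 dimensions. The construction of \cite{MR} is covariant and covers all degrees, but it was only known to contain counterparts of the invariants generated by quadratic ones.

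The quantum loop integral removes these restrictions. Formula (\ref{q}) quantizes every invariant in every dimension, and no assumption on the generators or the mass enters. On a massive shell, (\ref{rel}) is a complete and manifestly covariant presentation. For a fixed lightlike momentum the same presentation holds with an auxiliary vector $\xi$. Every classical system of generating relations can be deformed consistently, one relation at a time, and the commuting charges remain commuting.

These results concern the algebra $\hh$ of \cite{MR}. They do not decide whether other values of the free parameter in \cite{KP99} are consistent to all orders, and they do not provide Hilbert space representations.

\appendix
\section{The Projector $\Theta$ and the classical generators}

For positive mass, free commutative generators of $\fh$ are known from \cite{PR86}. The substitution rule below is a covariant version of the one for the refined standard invariants of \cite{KP06}. We give a direct proof which covers both cases (a) and (b). Coefficients may lie in any commutative $\cO$-algebra.

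Put $\sP=P_\mu T^\mu$. Let $c$ contract the first letter of a word with $\xi$, so that $c(T^\mu t)=\xi^\mu t$. Let $\theta$ be the Dynkin projector onto $L$, which sends $T^{\mu_1}\cdots T^{\mu_n}$ to $\frac1n[T^{\mu_1},\dots[T^{\mu_{n-1}},T^{\mu_n}]\dots]$. For $y\in L_N$ with $N\ge2$ define
\[
Gy=\theta\sum_{k=1}^N(c^ky)\,\sP^{k-1}\in L_{N-1},\qquad\Theta y=y-[\sP,Gy].
\]
For $t\in L_{N-1}$ the sum for $G[\sP,t]$ telescopes to $t-(c^{N-1}t)\sP^{N-1}$. The scalar $c^{N-1}t$ is the value of $t$ at the commuting arguments $T^\mu=\xi^\mu$, so it vanishes for $N\ge3$. Thus
\begin{equation}\label{G}
G[\sP,t]=t\quad(N\ge3),\qquad G[\sP,t]=t-(ct)\sP\quad(N=2).
\end{equation}
It follows that $\Theta$ is a projector with kernel $[\sP,L_{N-1}]$. Call a Lie series $\sP+w_2+w_3+\dots$ \emph{normal} if $\Theta w_N=w_N$ for all $N$. We claim that every Lie series beginning with $\sP$ is conjugate to exactly one normal series.

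For existence, treat $N=2,3,\dots$ in turn. If $y$ is the current term of degree $N$, apply $\exp(\ad Gy)$. This replaces $y$ by $\Theta y$ and leaves the lower terms unchanged.

For uniqueness, let $w$ and $w'=e^{\ad t}w$ be normal. Replacing $e^t$ by $e^te^{-(ct_1)w}$, we may assume $ct_1=0$. Suppose $t\ne0$, and let $t_k$ be its lowest nonzero term. Then $w'_{k+1}-w_{k+1}=[t_k,\sP]$ lies in both the image and the kernel of $\Theta$, so it vanishes. By (\ref{G}) this forces $t_k=0$, a contradiction.

Let
\[
W=\sP+\sum_{N\ge2}W_{\mu_1\dots\mu_N}T^{\mu_1}\cdots T^{\mu_N}
\]
be the normal series conjugate to $X$. The recursion shows that $W_{\mu_1\dots\mu_N}\in S_\cO$ has weight $N-1$. For $\varepsilon^2=0$ the series $X+\varepsilon[X,T^\mu]$ is conjugate to $X$, so uniqueness gives $\partial^\mu W=0$. Any $Z\in\fh_\cO$ is invariant under conjugation, because the $T^\mu$ generate $L$. Hence $Z(X)=Z(W)$, which is the substitution rule. Finally, $W$ reduces to $X$ on normal series. Therefore restriction to normal series identifies $\fh_\cO$ with the algebra of polynomial functions on $\bigoplus_{N\ge2}\Theta(\cO\otimes L_N)$, and the $W_I$ become its coordinate functions.

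\end{document}
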